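# A short proof of full escape of mass for the diagonal group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapira proved that in every dimension there is a sequence of distinct compact orbits of the diagonal group, in the space of lattices, that accumulates only on the orbit of $\mathbb Z^d$. We give a short, self-contained proof. We show that every lattice on these orbits has a basis matrix whose diagonal controls both its rows and its columns. The theorem then follows by taking a determinant. No covering lemma and no algebraic number theory is needed.

## 1. Introduction

Fix $d\ge 2$. Let $X=\mathrm{SL}_d(\mathbb R)/\mathrm{SL}_d(\mathbb Z)$ be the space of unimodular lattices in $\mathbb R^d$, and let $A<\mathrm{SL}_d(\mathbb R)$ be the group of positive diagonal matrices.

**Theorem 1** (Shapira [Sh, Theorem 1.1]). *There is a sequence of distinct compact orbits $Ax_k\subset X$ such that every limit point of a sequence $a_kx_k$, with $a_k\in A$, lies in $A\mathbb Z^d$.*

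It follows that the $A$-invariant probability measures $\mu_{Ax_k}$ on these orbits tend to zero. This is called *full escape of mass*.

### Previous work

For $d=2$ a construction was pointed out by Sarnak [Sa]. Einsiedler, Lindenstrauss, Michel and Venkatesh [ELMV, Theorem 1.10] proved partial escape of mass. Shapira proved Theorem 1 using lattices introduced by Cassels [Ca]. David and Shapira [DS] applied the method to other cubic orders, and Solan and Yifrach [SY] modified it to produce other limit measures. Soffer Aranov [SA] studied escape of mass in positive characteristic.

Shapira's is the only proof of Theorem 1 for all $d$ that I know of. It has four parts.

1. Cassels' polynomials are shown to define totally real fields, and the logarithms of certain units are shown to generate a lattice of controlled shape in $\log A$ [Sh, §5].
2. Following Cassels, the exact covering radius of this lattice with respect to a simplex is computed. Its deep holes are classified, and a stability version is proved [Sh, §3].
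3. The covering radius is matched against the length of a short vector, found from the discriminant. This confines the visits of the orbit to a compact set to times near the deep holes [Sh, §4].
4. The lattice at each deep hole is shown to be close to $A\mathbb Z^d$ [Sh, Proposition 5.2].

### What is new

Our proof never determines when the orbit visits a compact set. Parts 2 and 3 therefore disappear. We also do not need irreducibility, the logarithmic unit lattice, or regulators.

Instead we write *every* lattice on the orbit as $B\mathbb Z^d$, where
$$|B_{ij}|\ll |B_{ii}|/k\qquad\text{and}\qquad |B_{ij}|\ll |B_{jj}|\qquad(i\ne j).$$
If the lattice has no short vector, the second estimate bounds the diagonal entries from below. Since $|\det B|=1$, they are then bounded from above too. The first estimate now shows that $B$ is nearly diagonal.

The new ingredient is the second estimate. It needs only a crude balancing of one vector by units (Lemma 2), and the same balancing proves that the orbit is compact.

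The other ingredients are known. The lattices are those of Cassels and Shapira. The basis is the Newton interpolation basis, which Shapira uses at the deep holes, and the first estimate is essentially his computation there. Reducing a vector by units is a classical device, and Cassels' covering lemma also sorts coordinates and reduces the largest one.

Section 2 is the complete proof of Theorem 1. Section 3 shows that the same basis also gives the refinements listed in the introduction of [Sh].

**Notation.** For a vector or a matrix, $\|\cdot\|$ is the largest absolute value of an entry. For $y\in X$ let $\ell(y)=\min\{\|w\|:0\ne w\in y\}$. This is a positive continuous function on $X$. We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ for $f\ll g\ll f$.

## 2. Proof of Theorem 1

### The lattices

Fix $C\ge d$. For each large integer $k$ choose integers $m_1,\dots,m_d$ with
$$k\le |m_i-m_j|\le Ck\qquad(i\neq j),$$
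for example $m_i=ik$. Implied constants, and the meaning of "large", depend only on $d$ and $C$.

Let $q(t)=\prod_j(t-m_j)$. The numbers $q(m_i-1)$ and $q(m_i+1)$ have opposite signs and absolute value greater than $1$. So there is $\theta_i\in(m_i-1,m_i+1)$ with $q(\theta_i)=1$. We have
$$|\theta_i-m_j|\asymp k\quad(j\ne i),\qquad |\theta_i-m_i|\asymp k^{1-d},\tag{1}$$
where the second estimate follows from the first and $q(\theta_i)=1$.

Put
$$T=\operatorname{diag}(\theta_1,\dots,\theta_d),\qquad R=\mathbb Z[T],\qquad U_j=T-m_jI.$$
Then $U_1\cdots U_d=q(T)=I$, so the $U_j$ are units of the ring $R$. Let $\Gamma$ be the group they generate.

Since $q-1$ is monic of degree $d$, for $v\in\mathbb R^d$ the group $Rv$ is generated by $v,Tv,\dots,T^{d-1}v$. By Vandermonde's formula these vectors have determinant $\pm\Delta\, v_1\cdots v_d$, where $\Delta=\prod_{i<j}|\theta_i-\theta_j|$. Hence $v\mapsto Rv$ is a continuous $A$-equivariant map from
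$$V=\{v\in\mathbb R^d:|v_1\cdots v_d|=1/\Delta\}$$
to $X$. If $v\in V$ and $u$ is a unit of $R$, then $Ruv=Rv$, and in particular $uv\in V$. Define
$$x_k=Rv^0,\qquad v^0=\Delta^{-1/d}(1,\dots,1).$$

### Balancing

Call $v\in V$ *balanced* if $|v_i|\ge|\theta_i-m_i|\,\|v\|$ for every $i$. By (1), a balanced vector satisfies
$$|v_i/v_j|\ll k^{d-1}\qquad\text{for all } i,j.\tag{2}$$

**Lemma 2.** *For every $v\in V$, the set $\Gamma v$ contains a balanced vector.*

*Proof.* The set $\Gamma v$ lies in the lattice $Rv$, so it has a shortest element $w$. Fix $i$. By minimality, $\|U_i^{-1}w\|\ge\|w\|$. But $U_i^{-1}$ strictly shrinks every coordinate except the $i$-th. So the $i$-th coordinate of $U_i^{-1}w$, which is $w_i/(\theta_i-m_i)$, has absolute value at least $\|w\|$. ∎

Thus every lattice in $Ax_k$ equals $Rv$ for some balanced $v$.

### The basis

Let $v\in V$, and let $\prec$ be a total order on $\{1,\dots,d\}$. Let $B=B(v,\prec)$ be the matrix whose $j$-th column is
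$$\Big(\prod_{l\prec j}U_l\Big)v .$$
The polynomials $\prod_{l\prec j}(t-m_l)$ are monic and integral, and there is one of each degree $0,\dots,d-1$. Therefore $Rv=B\mathbb Z^d$ and $|\det B|=1$.

**Lemma 3.**

(a) *We have $|B_{ij}|\ll|B_{ii}|/k$ for $i\ne j$.*

(b) *Suppose that $v$ is balanced and that $|v_i|\ge|v_j|$ whenever $i\prec j$. Then $|B_{ij}|\ll|B_{jj}|$ for all $i,j$.*

*Proof.* Let $r_j\in\{0,\dots,d-1\}$ be the number of $l$ with $l\prec j$. The entry $B_{ij}=v_i\prod_{l\prec j}(\theta_i-m_l)$ contains the small factor $\theta_i-m_i$ exactly when $i\prec j$. So (1) gives
$$|B_{ij}|\asymp\begin{cases}|v_i|\,k^{r_j}&\text{if } i\succeq j,\\ |v_i|\,k^{r_j-d}&\text{if } i\prec j.\end{cases}\tag{3}$$

(a) The ratio $|B_{ij}/B_{ii}|$ is $\asymp k^{r_j-r_i}$ if $i\succ j$, and $\asymp k^{r_j-r_i-d}$ if $i\prec j$. In both cases the exponent is at most $-1$.

(b) If $i\succeq j$, then $|B_{ij}/B_{jj}|\asymp|v_i/v_j|\le1$. If $i\prec j$, then $|B_{ij}/B_{jj}|\asymp k^{-d}|v_i/v_j|\ll 1/k$ by (2). ∎

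### Proof of the theorem

*The orbits are compact.* Fix $k$. The balanced vectors form a closed subset of $\mathbb R^d$. It is bounded by (2), because $|v_1\cdots v_d|$ is fixed. The set $V$ consists of $2^d$ closed $A$-orbits, one for each pattern of signs, so its $A$-invariant subset $\{v\in V:Rv\in Ax_k\}$ is closed. The balanced vectors in this subset therefore form a compact set. By Lemma 2, its image under $v\mapsto Rv$ is $Ax_k$.

*Infinitely many of them are distinct.* We have $\ell(x_k)\le\Delta^{-1/d}\to0$, whereas $\ell$ has a positive minimum on each compact orbit. So each orbit occurs for only finitely many $k$. We pass to a subsequence of distinct orbits.

*Limit points lie in $A\mathbb Z^d$.* Let $y\in Ax_k$ with $\ell(y)\ge\delta>0$. Write $y=Rv$ with $v$ balanced, and take $\prec$ and $B$ as in Lemma 3(b). Each column of $B$ is a nonzero vector of $y$, so Lemma 3(b) gives
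$$|B_{jj}|\gg\delta\qquad\text{for all } j.\tag{4}$$
Dividing each row of $B$ by its diagonal entry and using Lemma 3(a), we get
$$1=|\det B|=\big(1+O(1/k)\big)\prod_j|B_{jj}|.$$
Together with (4) and Lemma 3(a), this gives
$$|B_{ii}|\ll\delta^{1-d},\qquad |B_{ij}|\ll\delta^{1-d}/k\quad(i\ne j).$$

Now suppose that $a_kx_k\to x$ along a subsequence. Then eventually $\ell(a_kx_k)\ge\delta:=\ell(x)/2$. The corresponding matrices $B$ are bounded, and their off-diagonal entries tend to $0$. Along a further subsequence they converge to a diagonal matrix $b$ with $|\det b|=1$, and $x=b\mathbb Z^d$. Changing the signs of the entries of $b$ does not change $b\mathbb Z^d$. Hence $x\in A\mathbb Z^d$. ∎

## 3. The quantitative refinements

Shapira also gives rates, counts the visits of the orbit to $X^{\ge\delta}=\{y:\ell(y)\ge\delta\}$, and determines the unit group. We recover these results for all the lattices constructed in [Sh, §5]. His condition $|m_i-m_j|\ge\eta\|\mathbf m\|$ implies ours, with $k=\min_{i\ne j}|m_i-m_j|$ and $C=\max(d,2/\eta)$. We do not treat the more general classes of lattices used as a tool in [Sh, §4].

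**Theorem 4.** *Let $k$ be large and let $0<\delta<1$.*

(i) *Every $y\in Ax_k\cap X^{\ge\delta}$ lies in $gA\mathbb Z^d$ for some $g\in\mathrm{SL}_d(\mathbb R)$ with $\|g-I\|\ll\delta^{-d}/k$.*

(ii) *We have $\mu_{Ax_k}(X^{\ge\delta})\ll\big(\log(2/\delta)/\log k\big)^{d-1}$. In particular, $\mu_{Ax_k}\to0$.*

(iii) *If $k\delta^d(1-\delta)$ is large, then $Ax_k\cap X^{\ge\delta}$ has at least $(d-1)!$ connected components.*

(iv) *The unit group of $R\cong\mathbb Z[t]/(q-1)$ is $\pm\Gamma$.*

We first normalize the matrix $B=B(v,\prec)$. Write $B=\beta h_\prec$, where $\beta=\operatorname{diag}(B_{11},\dots,B_{dd})$. The matrix $h_\prec$ has diagonal entries $1$ and does not depend on $v$. By Lemma 3(a), it equals $I+O(1/k)$. Put
$$H=\big\{(\det h_\prec)^{-1/d}\,\varepsilon h_\prec\varepsilon\ :\ \prec\text{ a total order},\ \varepsilon=\operatorname{diag}(\pm1,\dots,\pm1)\big\}.$$
This is a set of at most $2^dd!$ matrices in $\mathrm{SL}_d(\mathbb R)$. Each of them is $I+O(1/k)$ and has all its diagonal entries equal.

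Taking $\varepsilon$ to be the sign of $\beta$, we get
$$B\varepsilon=ah,\qquad h\in H,\quad a=\operatorname{diag}(a_i)\in A,\quad a_i\asymp|B_{ii}|.$$
This has two consequences. For the first, take $v=v^0$. For the second, use Lemma 2 and the estimate (4), whose proof applies to every balanced vector.

**(P1)** Each order $\prec$ gives rise to some $h\in H$ with $h\mathbb Z^d\in Ax_k$.

**(P2)** There is a constant $c\in(0,1]$ with the following property. Put $A_\delta=\{a\in A:\min_i a_i\ge c\delta\}$. If $v\in V$ and $\ell(Rv)\ge\delta$, then $Rv=ah\mathbb Z^d$ for some $a\in A_\delta$ and $h\in H$ such that the columns of $ah$ lie in $\pm\Gamma v$.

The set $A_\delta$ is compact and contains $I$. The diagonal entries of its elements lie between $c\delta$ and $(c\delta)^{1-d}$. Note also that, by (P1), every point of $A\mathbb Z^d$ does occur as a limit point in Theorem 1.

**Lemma 5.** *There is a constant $c'>0$ with the following property. If $h,h'\in H$, $a\in A$, $\|a\|\le c'k$ and $ah\mathbb Z^d=h'\mathbb Z^d$, then $a=I$ and $h=h'$.*

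*Proof.* The matrix $M=h'^{-1}ah$ lies in $\mathrm{SL}_d(\mathbb Z)$, and $\|M-a\|\ll\|a\|/k$. For small $c'$ we get $\|M-a\|<1$. So the off-diagonal entries of $M$ vanish and its diagonal entries are nonnegative. Hence $M=I$, that is, $ah=h'$. Comparing diagonals shows that $a$ is scalar, so $a=I$. ∎

*Proof of Theorem 4.*

(i) Write $y=ah\mathbb Z^d$ as in (P2), and take $g=aha^{-1}$. The bound follows from $a_i/a_j\le(c\delta)^{-d}$.

(ii) Measure volume on $Ax_k$ using a fixed Haar measure on $A$. Take $h$ as in (P1). By Lemma 5, the map $a\mapsto ah\mathbb Z^d$ is injective on
$$\{a\in A:\ |\log a_i|\le\tfrac12\log(c'k)\text{ for all }i\}.$$
So $Ax_k$ has volume $\gg(\log k)^{d-1}$. By (P2), the set $Ax_k\cap X^{\ge\delta}$ is covered by at most $2^dd!$ sets of the form $A_\delta y$ with $y\in Ax_k$. Each of them has volume $\ll(\log(2/\delta))^{d-1}$.

(iii) The compact sets $A_\delta h\mathbb Z^d$, for $h\in H$, cover $Ax_k\cap X^{\ge\delta}$. Since $k\delta^d$ is large, Lemma 5 shows that they are pairwise disjoint. Since $k(1-\delta)$ is large, we have $\ell(h\mathbb Z^d)\ge1-O(1/k)\ge\delta$. So distinct matrices $h$ in (P1) give points in distinct components.

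By (3), a matrix $h$ arising from $\prec$ satisfies $|h_{ij}|\asymp k^{-e_{ij}}$, where $e_{ij}\in\{0,\dots,d-1\}$ is the residue of $r_i-r_j$ modulo $d$. Thus $h$ determines $\prec$ up to cyclic rotation. Hence (P1) supplies at least $d!/d$ distinct matrices.

(iv) Take $h$ as in (P1), and let $v\in V$ be any vector with $Rv=h\mathbb Z^d$. Apply (P2) with $\delta=1/2$. By Lemma 5, the basis matrix it produces is $h$ itself. So the columns of $h$ lie in $\pm\Gamma v$.

If $u$ is a unit of $R$, the same argument applies to $uv$. Hence $\pm\Gamma v$ meets $\pm\Gamma uv$. Since the matrices in $R$ are diagonal and $v$ has no zero coordinate, it follows that $u\in\pm\Gamma$. ∎

## References

[Ca] J. W. S. Cassels, *The product of $n$ inhomogeneous linear forms in $n$ variables*, J. London Math. Soc. 27 (1952), 485–492.

[DS] O. David and U. Shapira, *Shapes of unit lattices and escape of mass*, arXiv:1607.04048.

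[ELMV] M. Einsiedler, E. Lindenstrauss, P. Michel and A. Venkatesh, *Distribution of periodic torus orbits on homogeneous spaces*, Duke Math. J. 148 (2009), 119–174.

[Sa] P. Sarnak, *Reciprocal geodesics*, in Analytic Number Theory, Clay Math. Proc. 7 (2007), 217–237.

[Sh] U. Shapira, *Full escape of mass for the diagonal group*, Int. Math. Res. Not. (2017); arXiv:1511.07251. Numbering refers to the arXiv version.

[SA] N. Soffer Aranov, *Counterexamples to Minkowski's conjecture and escape of mass in positive characteristic*, Combinatorics and Number Theory 13 (2024), 179–205.

[SY] O. N. Solan and Y. Yifrach, *Tori approximation of families of diagonally invariant measures*, arXiv:2301.00721.
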